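# Quantized Coulomb branches with matter act on the quantum cohomology of convex Hamiltonian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Mak and Pomerleano mapped the classical pure Coulomb branch algebra to the equivariant symplectic cohomology of a convex Hamiltonian $G$-manifold with $c_1=0$. For a linear representation, they showed that the Coulomb branch with matter lands in ordinary cohomology. We quantize both statements, weaken the hypothesis on $c_1$, and extend the second statement from linear representations to all the manifolds considered. The admissible matter is specified by a condition on the boundary alone. For conical linear representations the result is sharp.

## 1. Introduction

Let $G$ be a compact connected Lie group, with maximal torus $T$ and Weyl group $W$. For a unitary representation $V$, let $\mathcal A_\hbar(G,V)\subset\mathcal A_\hbar(G,0)$ be the quantized Coulomb branch algebra of [BFN] with matter $V\oplus V^\vee$. Put $\mathcal A(G,V)=\mathcal A_\hbar(G,V)/\hbar$. We let loop rotation act on $V$ with weight $0$. The weight $1/2$ used in [BFN] amounts to a shift of the mass parameter and gives the same $\mathcal A(G,V)$.

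Throughout, $(\bar M,\omega)$ is a compact connected Hamiltonian $G$-manifold with convex boundary $Y$ and $G$-invariant contact form $\theta_Y$. Its completion is $M=\bar M\cup([1,\infty)\times Y)$. We assume

> **(P)** $c_1(A)\ge0$ for every $A\in\pi_2(M)$ with $\omega(A)>0$.

This holds if $c_1=0$, if $M$ is monotone, and for every Liouville domain. Coefficients lie in the Novikov field $\Bbbk$ over $\mathbb C$; for Liouville domains one may take $\Bbbk=\mathbb C$. In the subscripts $G\times S^1$ and $T\times S^1$, the circle is loop rotation.

### Previous results

* González–Mak–Pomerleano [GMP, Theorems 1.1 and 1.2] construct an algebra map $\mathcal A(G,0)\to SH_G(M)$ when $c_1=0$. For $M=V$, with a mass parameter, they show that it sends the algebra with matter into ordinary cohomology. They leave quantization as a problem. Their earlier paper [GMP0] gives the quantized pure action for closed monotone manifolds.
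* Liebenschutz-Jones [LJ] constructs shift operators on $SH_{T\times S^1}$ for torus actions that are linear at infinity.
* Teleman [Te] describes $\mathcal A_\hbar(G,V)$ by conjugation with a Gamma class. He characterizes the classical algebra using the products of $V$ with compact manifolds. Klyuev [Kl] gives a description by residues.
* The strongest results with matter known to us are those of Chan–Chan–Lam [CCL], with an Iwahori version in [CCCL]. They make $\mathcal A_\hbar(G,V)$ act on the quantum cohomology of a smooth semiprojective variety with a proper equivariant *algebraic* map to $V$. They characterize the algebra by regularity of shift operators on all such varieties, with all flavour symmetries.

### New results

**Theorem A.** *The extended affine nil-Hecke algebra of $G$ acts on $SH_{T\times S^1}(M)$, with cocharacters acting by Seidel shift operators. Hence $\mathcal A_\hbar(G,0)$ acts on $SH_{G\times S^1}(M)$. There is an algebra homomorphism $\mathcal S:\mathcal A(G,0)\to SH_G(M)$, and the map $SH_{G\times S^1}(M)\to SH_G(M)$ intertwines the action of $a$ with multiplication by $\mathcal S(a)$.*

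Say that $V$ **dominates** $Y$ if there is a continuous $G$-map $f:Y\to V$ with the following property. Whenever $\eta\in\mathfrak t$ and $\theta_Y(X_\eta)(y)<0$, the vector $f(y)$ has a nonzero component of some weight $\chi$ with $\chi(\eta)<0$.

*Dominating representations always exist.* Embed $Y$ equivariantly in a real representation and complexify. If $X_\eta(y)\ne0$, then $f(y)$ has nonzero components of weights $\pm\chi$ with $\chi(\eta)\neq0$.

Also, suppose $Y\subset V$ and $\theta_Y$ is the restriction of the standard Liouville form. Then the inclusion works, because $\theta_Y(X_\eta)=\pi\sum_\chi\chi(\eta)|y_\chi|^2$. This applies to every equivariant filling of such a $Y$.

**Theorem B.** *The acceleration map $QH_{G\times S^1}(M)\to SH_{G\times S^1}(M)$ is injective. If $V$ dominates $Y$, then $\mathcal A_\hbar(G,V)$ preserves its image, and so acts on $QH_{G\times S^1}(M)$. Setting $\hbar=0$ gives a commutative square of algebra homomorphisms*

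$$\begin{array}{ccc}\mathcal A(G,V)&\longrightarrow&QH_G(M)\\ \downarrow&&\downarrow\\ \mathcal A(G,0)&\xrightarrow{\ \mathcal S\ }&SH_G(M).\end{array}$$

The square exists even when its right-hand arrow is not injective.

Call $V$ **conical** if some central $\zeta\in\mathfrak g$ satisfies $\chi(\zeta)>0$ for all weights $\chi$ of $V$.

**Theorem C.** *If $V$ is conical and $M=V$, then*

$$\mathcal A_\hbar(G,V)=\{a\in\mathcal A_\hbar(G,0):\ a\cdot QH_{G\times S^1}(V)\subset QH_{G\times S^1}(V)\}.$$

Every $V$ is conical for $G\times U(1)$, with $U(1)$ acting by scalars. So Theorem C covers the mass-deformed setting of [GMP]. It uses a single test manifold, and it does not need the equivariant-compactification hypothesis in the characterization of [GMP].

The classical analogue of Theorem C is false. For $G=U(1)$ and $V=\mathbb C$ we have $\mathcal A(G,0)=\mathbb C[\tau,z^{\pm1}]$, $\mathcal A(G,V)=\mathbb C[\tau z,z^{-1}]$, and $\mathcal S(z)=c/\tau$ for a constant $c\ne0$. The element $z(\tau z-c)$ acts by zero but is not in $\mathcal A(G,V)$.

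**Scope.** Theorem B needs no complex structure on $M$. It does not contain [CCL], which also treats non-convex varieties and big quantum cohomology. Our $\mathcal S$ is constructed independently of the map in [GMP]. Both send cocharacters to Seidel elements, which determines them once the roots are inverted; we do not make a finer comparison.

**Method and credit.** We use no families of Seidel maps. Instead we use Floer cohomology equivariant under *compact* subgroups of the loop group, together with the idea of finite parabolic descent [Lo].

The main new tool is a continuation map that lowers the slope at the price of an Euler class (§4). Cutting down a moduli space by a section is suggested by [Te] and the Key Lemma of [CCL]. The operators in §6 are modelled on Webster's path presentation [We], and the algebra there is close to [Te, Kl]. Special cases of the injectivity statement are in [Zh, RZ].

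We take as known the standard analysis of Floer equations in finite-dimensional families: Fredholm theory, transversality, compactness in a compact target, gluing and coherent orientations [HS, Hu]. We also use the non-equivariant PSS isomorphism for convex manifolds [Ri].

## 2. Floer cohomology and compact subgroups of the loop group

### 2.1 Slopes

We use the convention $\omega(\cdot,X_H)=dH$, and fix an equivariant moment map $\mu$. On the end, put $\theta=r\theta_Y$. There $X_r$ is the Reeb field $R$, and $\mu_\xi=rm_\xi$ up to a locally constant function, where $m_\xi=\theta_Y(X_\xi)$. The Reeb flow $\phi^a$ commutes with $G$. Fix a compatible $J_0$ on the end, invariant under $G$ and under scaling of $r$, with $\theta\circ J_0=dr$.

A **slope** is a pair $\sigma=(a,\xi)\in\mathbb R\times\mathfrak t$. Put

$$H_\sigma=ar+\mu_\xi,\qquad h_\sigma=a+m_\xi,\qquad X_\sigma=aR+X_\xi .$$

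Write $\sigma\le\sigma'$ if $h_\sigma\le h_{\sigma'}$ on $Y$. Call $\sigma$ **regular** if $X_\sigma$ has no $1$-periodic orbit on $Y$.

**Lemma 2.1.**

(a) *For fixed $\xi$, the set of $a$ with $(a,\xi)$ regular is open and dense.*

(b) *Given $\xi,\eta\in\mathfrak t$, there are $c,\delta_0>0$ such that $(a,\xi+\delta\eta)$ is regular whenever $0<\delta\le\delta_0$ and $0<a\le2c\delta$. In particular, $(a,\xi)$ is regular for all small $a>0$.*

*Proof.* (a) Openness is clear. Near a fixed point of $\phi^a\exp\xi$, choose a transversal to $R$ on which $\theta_Y=\frac12\omega_0(y,dy)$. The return map $\psi(y)=\phi^{a(y)}\exp(\xi)y$ satisfies $\psi^*\theta_Y-\theta_Y=da$. Its fixed points are therefore critical points of $a(y)-\frac12\omega_0(y,\psi y)$, with critical value $a(y)$. Apply Sard's theorem.

(b) We first note:

$(*)$ *If $g\in T$, and $\psi$ commutes with $g$ and is $C^1$-close to $g$, then $\operatorname{Fix}\psi\subset Y^g$.*

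Indeed, the fixed points lie near $Y^g$. There we have coordinates with $g(p,v)=(p,Av)$ and $A-1$ invertible. Since $\psi$ preserves $\{v=0\}$, its second component is $(A+o(1))v$. This proves $(*)$.

Suppose $\phi^a\exp(\xi+\delta\eta)y=y$ with $a,\delta$ small. By $(*)$, $\exp(\xi)y=y$. So $y$ is $1$-periodic for the $C^1$-small field $aR+\delta X_\eta$. Every $1$-periodic orbit of a $C^1$-small field is constant [Yo]. Hence $y$ is a zero of $X_\eta+(a/\delta)R$.

Choose $t_0>0$ with $Y^{\exp t_0\eta}=\{X_\eta=0\}$. The point $y$ is fixed by $\phi^{t_0a/\delta}\exp(t_0\eta)$. If $c$ is small, $(*)$ gives $X_\eta(y)=0$. Then $R(y)=0$, which is impossible. ∎

### 2.2 The groups

Let $S^1=\mathbb R/\mathbb Z$ and $\Gamma=LG\rtimes S^1$. This group acts on loops by $x(t)\mapsto\gamma(t)x(t-\vartheta)$. It acts on $t$-dependent almost complex structures by push-forward, and on Hamiltonians by

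$$H_t\mapsto H_{t-\vartheta}\circ\gamma(t)^{-1}+\mu_{\dot\gamma\gamma^{-1}(t)}.$$

These actions carry Floer solutions to Floer solutions.

Normalize weights so that $\exp\xi$ acts by $e^{2\pi i\chi(\xi)}$. Put $\hat T=T\times S^1$ and $S=H^*(B\hat T)=\mathbb C[\mathfrak t][\hbar]$, where $\hbar$ is the standard character of $S^1$. We identify $\mathfrak t$ with $\{\hbar=1\}\subset\operatorname{Lie}\hat T$, so that $(\chi+j\hbar)(\xi)=\chi(\xi)+j$. The **affine roots** are the $\alpha+j\hbar$, with $\alpha$ a root and $j\in\mathbb Z$.

Let $\Lambda\subset\mathfrak t$ be the cocharacter lattice, and write $z^\lambda$ for the loop $\exp(t\lambda)$. The loops $z^\lambda n$ with $n\in N(T)$ form a group $\hat N$ that normalizes $\hat T$. The quotient $\hat W=\hat N/T=\Lambda\rtimes W$ acts on $\mathfrak t$ by $\xi\mapsto w\xi+\lambda$. An element $n\in\hat N$ sends $H_{(a,\xi)}$ to $H_{(a,n\xi)}$.

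Let $K_\xi$ be the identity component of the stabilizer of $\mu_\xi$, viewed as the connection $\xi\,dt$. Solving $\operatorname{Ad}_\gamma\xi+\dot\gamma\gamma^{-1}=\xi$ gives

$$K_\xi=\{\exp(t\xi)\,g\exp(-t\xi):\ g\in Z_G(\exp\xi)^0\}\rtimes S^1 .$$

This group is compact and connected, with maximal torus $\hat T$. Its roots are the affine roots vanishing at $\xi$. Its Weyl group $W_\xi\subset\hat W$ is generated by the corresponding reflections, and these have representatives in $\hat N\cap K_\xi$. Note that $K_0=G\times S^1$.

For a compact connected $K\subset\Gamma$, call $(a,\xi)$ a **$K$-slope** if $K\subset K_\xi$. The $K$-slopes form an affine space.

### 2.3 Equivariant Floer groups

The groups below are $\mathbb Z$-graded if $c_1(TM)=0$, and $\mathbb Z/2$-graded otherwise. Inverse limits are taken degreewise. So in the second case, equivariant cohomology means the product over all cohomological degrees.

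**Proposition 2.2.** *For regular $K$-slopes $\sigma$ there are $H^*(BK)$-modules $HF_K(\sigma)$ with the following properties.*

**(F1)** *There are continuation maps $\kappa:HF_K(\sigma)\to HF_K(\sigma')$ for $\sigma\le\sigma'$, and restriction maps to subgroups. They are linear and functorial, and they commute with each other. Put $SH_K=\varinjlim_\sigma HF_K(\sigma)$.*

**(F2)** *Elements $n\in\hat N$ induce semilinear isomorphisms $HF_K(\sigma)\to HF_{nKn^{-1}}(n\sigma)$ of even degree, compatible with composition and with (F1). If $n\in K$, the isomorphism is the identity.*

**(F3)** *If $T_K\subset K$ is a maximal torus, then $H^*(BT_K)\otimes_{H^*(BK)}HF_K(\sigma)\to HF_{T_K}(\sigma)$ is an isomorphism.*

**(F4)** *For $K\subset G\times S^1$ and small $a>0$, there is an isomorphism $QH_K(M):=H_K^*(M;\Bbbk)\cong HF_K(a,0)$, compatible with (F1). Here $S^1$ acts trivially on $M$.*

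**(F5)** *For $K\subset LG$, classes in $H_G^*(M;\Bbbk)$ act on $HF_K(\sigma)$ by cap product, and classes in $SH_G$ act on $SH_K$. These operators are $H^*(BK)$-linear and commute with the maps in (F1) and (F2). For $K=G$ they give the usual products on $QH_G$ and $SH_G$.*

For each fixed $\xi$ with $K\subset K_\xi$, the slopes $(a,\xi)$ are cofinal. So for $K\subset G\times S^1$, the group $SH_K$ is the usual direct limit over Hamiltonians of constant slope.

*Proof.* **Construction.** We use the family Floer complex of [Hu] and [GMP, §2], with structure group $K$. Let $\mathcal D_\sigma$ be the space of $t$-dependent pairs $(H,J)$ equal to $(H_\sigma,J_0)$ on $\{r\ge1\}$. It is a contractible $K$-space.

Let $P\to B$ be a principal $K$-bundle over a closed manifold. Choose a connection, Morse–Smale data on $B$, and a generic equivariant map $D:P\to\mathcal D_\sigma$. Generators are $K$-orbits of pairs $(p,x)$, where $p$ lies over a critical point and $x$ is a $1$-periodic orbit of $D(p)$. The differential counts $K$-orbits of pairs $(\tilde\tau,u)$, modulo translation. Here $\tilde\tau$ is a horizontal lift of a flow line, and

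$$\partial_su+J(\partial_tu-X_H)=0,\qquad (H,J)=D(\tilde\tau(s)).$$

The input is at $s=+\infty$. The Novikov exponent is the topological energy

$$\mathcal E=\int u^*\omega+\int H_-(x_-)\,dt-\int H_+(x_+)\,dt.$$

Call the cohomology $HF(P,\sigma)$.

Operations use equivariant families of domain-dependent data on a surface. These are arbitrary over $\bar M$, subject to exponential convergence at the ends. On $\{r\ge1\}$ we use $J_0$ and the Hamiltonian one-form $H_A$, where $A$ is a one-form with values in slopes. Continuation maps use $A=\sigma(s)dt$ with $\sigma'(s)\le0$. Pull-backs use two half flow lines matched at $s=0$. A class in $H^*(B)$ acts by constraining $\tau(0)$.

The usual gluing and cobordism arguments apply once the following four points are checked.

*Confinement.* On the end write $u=(r_u,y_u)$, and in local holomorphic coordinates write $dA=\varkappa\,ds\wedge dt$. All the fields $X_\sigma$ preserve $r$ and are mutually $\omega$-orthogonal. Applying $dr$ and $\theta$ to the Floer equation gives

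$$\partial_sr_u=\theta(\partial_tu)-r_uh_{A(\partial_t)},\qquad \partial_tr_u=-\theta(\partial_su)+r_uh_{A(\partial_s)}.$$

Hence, as in [Ri],

$$\Delta r_u=|\partial_su-X_{A(\partial_s)}|^2-r_u\,h_\varkappa(y_u).\tag{1}$$

All asymptotic orbits lie in the interior of $\bar M$. So if $\varkappa\le0$, solutions stay in $\bar M$. This condition on $A$ is convex, so it can be kept in cobordisms. It does not involve the flow line, because $K$ fixes the data at infinity.

*Energy.* The number $\mathcal E$ is the integral along $s\mapsto(u(s),H_s)$ of the closed $\Gamma$-invariant one-form

$$(\delta x,\delta H)\mapsto\int_0^1\big(\omega(\delta x,\dot x)-dH(\delta x)-\delta H(x)\big)\,dt .$$

On the generator of $\eta\in L\mathfrak g$ this form equals $-\int\frac d{dt}\mu_{\eta(t)}(x(t))\,dt=0$. On the generator of rotation it equals $\int\frac d{dt}H_t(x(t))\,dt=0$. So moving an end by $K$ does not change $\mathcal E$, and $\mathcal E$ is locally constant on moduli spaces. For confined solutions it bounds the geometric energy up to a constant.

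*Transversality and bubbling.* Since $K$ acts freely on $P$, equivariant data are sections of a bundle and can be perturbed freely. Near its ends, every solution lies in the interior of $\bar M$, where perturbations are allowed. By (P), replacing a sphere bubble by the underlying simple sphere does not raise the virtual dimension. Thus bubbling has codimension at least two, whatever the dimension of $B$.

*Signs.* The orientation line of an orbit is the determinant line of a capping operator. Different cappings differ by gluing a complex-linear operator on a sphere, which is canonically oriented. So these lines and their gluing isomorphisms are natural under $\Gamma$.

We obtain groups $HF(P,\sigma)$ that are functorial in $\sigma$ and under bundle maps, with homotopic bundle maps inducing the same pull-back. Define $HF_K(\sigma)=\varprojlim_PHF(P,\sigma)$. By homotopy invariance, this is the limit over any sequence of Stiefel manifolds approximating $EK$.

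**(F1).** Restriction to $K'\subset K$ evaluates a class on the induced bundle $K\times_{K'}P'$, whose complex is that of $P'$.

**(F2).** Let $P^n$ be $P$ regarded as an $nKn^{-1}$-bundle. Applying $n$ to data, orbits and solutions identifies the complexes of $(P,\sigma)$ and $(P^n,n\sigma)$. If $n\in K$, then $nD(p)=D(np)$. The identification is then induced by the bundle isomorphism $P^n\to P$, $p\mapsto np$, so it is trivial on the inverse limit.

**(F3).** Let $p_j$ be a homogeneous basis of $H^*(BT_K)$ over $H^*(BK)$. It restricts to a basis of $H^*(K/T_K)$. The Floer group of the $T_K$-bundle $P\to P/T_K$ is that of the $K$-bundle $\pi^*P$, where $\pi:P/T_K\to B$.

Choose a pseudo-gradient on $P/T_K$ covering the one on $B$. Over the critical fibres use the pulled-back connection and Floer data. Filter by Morse index in $B$. The map $(x_j)\mapsto\sum p_j\pi^*x_j$ is filtered. On the first page of the spectral sequence it is, over each critical point, the isomorphism

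$$\bigoplus_jHF(H)\to H^*(K/T_K)\otimes HF(H),\qquad (x_j)\mapsto\sum_j p_j\otimes x_j .$$

So it is an isomorphism. Take the limit over Stiefel manifolds $P$.

**(F4).** Count planes with the rotation-invariant form $A=(a\psi(s),0)\,dt$, where $\psi$ decreases from $1$ to $0$. Constrain the centre by a class on $P\times_KM$. Evaluation at the centre is equivariant, with $S^1$ acting trivially on $M$. Filter as above. On the first page we get the ordinary PSS isomorphism.

**(F5).** For $K\subset LG$, evaluation at $(s_0,0)$ is equivariant along $K\to G$, $k\mapsto k(0)$. Constraining it defines the cap product.

For the product, puncture the cylinder at $(s_0,0)$. Choose $\varphi:\mathbb R\times S^1\to S^1$ equal to $0$ near the puncture and to $t$ outside a small disc. Let $k\in LG$ act by $u\mapsto k(\varphi)u$. The Hamiltonian one-form $rA_0+\mu_\xi\,d\varphi$, with $A_0$ real and $dA_0\le0$, is $K$-invariant and satisfies $\varkappa\le0$. At the new end $K$ acts through $G$, so a class in $HF_G$ can be inserted there.

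Moving $s_0$ along the cylinder shows that both operations commute with continuation. For the product we work in the direct limit, so any curvature from varying $\xi$ is absorbed by making $dA_0$ more negative. Both constructions commute with restriction and with constraints on $B$. An element $n\in\hat N$ acts at the insertion by $n(0)\in G$, hence trivially on $G$-equivariant classes, by the argument for (F2). ∎

## 3. Proof of Theorem A

For an affine root $\beta$ put $\partial_\beta=\beta^{-1}(1-s_\beta)\in\operatorname{Frac}(S)\rtimes\hat W$. Fix an alcove $C$ with $0\in\bar C$. Let $\beta_i$ be its simple affine roots, with reflections $s_i$ and operators $\partial_i$. Let $\Omega\subset\hat W$ be its stabilizer.

The **extended affine nil-Hecke algebra** $\mathcal H$ is generated by $S$, the $\partial_i$, and the group $\Omega$. Its defining relations [KK] are:

* $\partial_i^2=0$, and the braid relation between $\partial_i$ and $\partial_j$ whenever $s_is_j$ has finite order;
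* $\partial_ip=s_i(p)\partial_i+\partial_i(p)$ for $p\in S$;
* $\pi p\pi^{-1}=\pi(p)$ and $\pi\partial_i\pi^{-1}=\partial_{\pi\beta_i}$ for $\pi\in\Omega$.

It has the left $S$-basis $\partial_w=\partial_{i_1}\cdots\partial_{i_n}\pi$, where $w=s_{i_1}\cdots s_{i_n}\pi$ is reduced. With $\mathbf e=|W|^{-1}\sum_{w\in W}w$, one has $\mathcal A_\hbar(G,0)=\mathbf e\mathcal H\mathbf e$; see §6.

Put $N=SH_{\hat T}$. By (F2), $\hat W$ acts semilinearly on $N$.

For an affine root $\beta$, let $K_\beta$ be the group $K_\xi$ for a generic $\xi$ on the hyperplane $\beta=0$. Its only roots are $\pm\beta$. It does not depend on this $\xi$, and it lies in $K_\xi$ for *every* $\xi$ on the hyperplane. By (F3),

$$N=S\otimes_{S^{s_\beta}}SH_{K_\beta}.$$

Let $\partial_\beta$ act on $N$ as $\partial_\beta\otimes1$.

Suppose $\beta(\xi)=0$. Then also $N=S\otimes_{S^{W_\xi}}SH_{K_\xi}$, and the restriction map $SH_{K_\xi}\to N$ factors through $SH_{K_\beta}$. Therefore

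$$\partial_\beta(px)=\partial_\beta(p)\,x\qquad(p\in S,\ x\in SH_{K_\xi}).\tag{2}$$

If $s_is_j$ has finite order, the two hyperplanes meet at some point $\xi$. By (2), the braid relation on $N$ follows from the braid relation on $S$. The relation $\partial_i^2=0$ and the Leibniz rule follow in the same way.

By (F2), $w\in\hat W$ carries $SH_{K_\beta}$ to $SH_{K_{w\beta}}$. So $w\partial_\beta w^{-1}=\partial_{w\beta}$, which gives the remaining relations. Thus $\mathcal H$ acts on $N$.

By (F2) again, the geometric action of $s_\beta$ fixes $SH_{K_\beta}$ pointwise, so it equals $1-\beta\partial_\beta$. Hence $\hat W\subset\mathcal H$ acts by the maps of (F2). For $z^\lambda$, that map is by definition the Seidel shift operator. Finally $\mathbf eN=SH_{G\times S^1}$ by (F3), and $\mathbf e\mathcal H\mathbf e$ acts on it.

Now repeat the argument with the groups $K_\xi\cap LG\cong Z_G(\exp\xi)^0$, whose maximal torus is $T$. This gives an action of $\mathcal H/\hbar$ on $SH_T$. By (2) and (F2), the restriction $SH_{\hat T}\to SH_T$ is $\mathcal H$-linear.

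By (F5), multiplication by $x\in SH_G$ on $SH_T$ is $S$-linear, commutes with $\hat W$, and preserves each $SH_{K_\beta\cap LG}$. So it commutes with $\mathcal H$. For $a\in\mathcal A(G,0)$ put $\mathcal S(a)=a\cdot1$, an even class. Then $a\cdot x=\mathcal S(a)x$ for all $x\in SH_G$, and hence $\mathcal S(ab)=\mathcal S(a)\mathcal S(b)$. ∎

## 4. Continuation in the wrong direction

Let $U$ be a finite-dimensional unitary representation of $\hat T$, with Euler class $\operatorname{eu}(U)\in S$. A **test map** is a map

$$\Phi:LM\to U,\qquad\Phi(x)=\int_0^1\varphi(t,x(t))\,dt,$$

where $\varphi:S^1\times M\to U$ is smooth, $\hat T$-equivariant, and independent of $r$ on the end.

**Proposition 4.1.** *Let $\sigma,\nu$ be slopes. Let $Z$ be the compact set of $1$-periodic orbits of $X_\sigma$ on $Y$ that meet $\{h_\nu\le0\}$. Suppose that a test map $\Phi$ has no zero on $Z$. Let $K$ be $\hat T$ or $T$.*

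*If $\sigma_1$ is close enough to $\sigma$, $\delta>0$ is small enough, and both $\sigma_1$ and $\sigma_2=\sigma_1+\delta\nu$ are regular, then there is a map $\rho:HF_K(\sigma_1)\to HF_K(\sigma_2)$ such that:*

(a) *$\kappa\rho=\operatorname{eu}(U)\,\kappa$ as maps to $HF_K(\sigma_3)$, for every regular $\sigma_3\ge\sigma_1,\sigma_2$;*

(b) *$\rho\kappa=\operatorname{eu}(U)\,\kappa$ as maps from $HF_K(\sigma_0)$, for every regular $\sigma_0\le\sigma_1,\sigma_2$;*

(c) *$\rho$ commutes with restriction from $\hat T$ to $T$, and for $K=T$ with the cap products of (F5).*

The proof rests on the following estimate. Consider paths of slopes $\sigma(s)$ that are constant and regular for $s\gg0$ and for $s\ll0$. Call such a path **$\epsilon$-admissible** if:

* it is $\epsilon$-close to the constant $\sigma$ in $C^3([-1,2])$;
* $-\sigma'(s)\ge b(s)\nu$ for some function $0\le b\le\epsilon$ supported in $[0,1]$.

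The admissible paths with given ends form a convex set.

**Lemma 4.2.** *There is $\epsilon>0$, depending only on $\sigma,\nu,\Phi$ and $J_0$, with the following property. Let $u$ be a continuation solution, asymptotic to orbits, whose data on $\{r\ge1\}$ are $(H_{\sigma(s)},J_0)$ for an $\epsilon$-admissible path. If $|\Phi(u(0,\cdot))|\le\epsilon$, then $r_u<3$ everywhere.*

The data over $\bar M$ and the energy of $u$ are arbitrary here.

*Proof.* Suppose not. Then there are $\epsilon_n\to0$ and solutions $u_n$ with $R_n:=\max r_{u_n}\ge3$. The set $\Sigma_n=\{r_{u_n}>1\}$ is relatively compact. On it, (1) gives

$$\Delta r_{u_n}\ge|\partial_su_n|^2+b_n(s)\,r_{u_n}h_\nu(y_{u_n}).\tag{3}$$

*Step 1: the maximum.* The value $R_n$ is attained at a point $w_n\in[0,1]\times S^1$ with $h_\nu(y_{u_n}(w_n))\le0$. Otherwise, by (3), $r_{u_n}$ would be subharmonic near the compact set $\{r_{u_n}=R_n\}$. That set would then be open by the strong maximum principle, which is impossible.

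*Step 2: the energy.* Integrate (3) over $\{r_{u_n}\ge r_0\}$, for regular values $r_0\downarrow1$. The left side is nonpositive by the divergence theorem. Hence

$$\int_{\Sigma_n}|\partial_su_n|^2\le\epsilon_nR_n\max|h_\nu|.$$

Rescale to $v_n=(r_{u_n}/R_n,\ y_{u_n}):\Sigma_n\to(0,1]\times Y$. These maps solve the same Floer equations in the symplectization, and their energies $\mathcal E_n$ tend to $0$. Since $R_n\ge3$, the set $\{r_{v_n}\ge1/2\}$ is a compact subset of $\Sigma_n$.

*Step 3: discs of uniform size.* Let $A_n=\{w\in[0,1]\times S^1:r_{v_n}(w)\ge3/4\}$. We claim there is $d>0$ such that, for large $n$ and all $w\in A_n$, the map $v_n$ is defined on the disc $D_d(w)$ and satisfies $r_{v_n}\ge5/8$ there.

By Gromov's graph construction, the graphs of the $v_n$ are holomorphic for almost complex structures that converge on $[-1,2]\times S^1\times[1/2,2]\times Y$. Give this space a product metric. The monotonicity lemma [Si] provides $c_0>0$ such that, for small $d$, a holomorphic curve that is proper in a ball of radius $d$ and passes through its centre has area at least $c_0d^2$.

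Suppose the claim fails for a given small $d$ at $w\in A_n$. Along some radius of $D_d(w)$, the function $r_{v_n}$ then takes every value in $[5/8,3/4]$. Choose at least $1/(16d)$ points on this radius whose values are $2d$ apart. The balls of radius $d$ about the corresponding points of the graph are disjoint. They lie in $\{r>1/2\}$ and over $D_{2d}(w)$.

The graph therefore has area at least $c_0d/16$ in these balls. On the other hand, $|\partial_tv_n|\le|\partial_sv_n|+\mathrm{const}$, so this area is at most $\mathrm{const}\cdot(d^2+\mathcal E_n)$. For $d$ small and then $n$ large, this is a contradiction. The claim follows.

*Step 4: the limit.* On these discs the target is compact and the energy tends to zero. So there is no bubbling, and elliptic estimates give $\sup_{A_n}|\partial_sv_n|\to0$. Since $dr(X_{\sigma(s)})=0$, also $\sup_{A_n}|dr_{v_n}|\to0$.

Now $r_{v_n}(w_n)=1$. Following paths of bounded length from $w_n$, we get $A_n=[0,1]\times S^1$ for large $n$, and $r_{v_n}\to1$ there. A subsequence of $v_n$ therefore converges on $[0,1]\times S^1$ to $(1,x(t))$, where $x$ is a $1$-periodic orbit of $X_\sigma$.

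Step 1 gives $x\in Z$. Since $\varphi$ is independent of $r$, we have $\Phi(x)=\lim\Phi(u_n(0,\cdot))=0$. This contradicts the hypothesis on $\Phi$. ∎

*Proof of Proposition 4.1.* Fix a decreasing function $\psi$, equal to $1$ for $s\le0$ and to $0$ for $s\ge1$. If $\sigma_1$ is close to $\sigma$ and $\delta$ is small, the path $\sigma_1+\delta\psi(s)\nu$ is $\epsilon$-admissible.

Given $P\to B$, choose generic continuation data for this path, and a generic equivariant map $v:P\to U$ with $|v|\le\epsilon$. Define $\rho$ by counting $K$-orbits of continuation solutions $(\tilde\tau,u)$ that satisfy

$$\Phi(u(0,\cdot))=v(\tilde\tau(0)).\tag{4}$$

The constraint is transverse for generic $v$, and it is oriented by the complex structure of $U$. By Lemma 4.2, all these solutions stay in $\{r<3\}$. By dominated convergence, (4) passes to the principal component of any Gromov–Floer limit.

So in dimensions at most one, bubbling is excluded as in §2. Below any energy bound, the one-dimensional spaces are compactified by breaking at the two ends. Thus $\rho$ is a chain map.

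The constant $\epsilon$ depends neither on $P$ nor on the data over $\bar M$. Lemma 4.2 therefore also applies to the cobordisms that vary the choices, move the matching point of a pull-back, or move the marked point of a cap product. So $\rho$ is well defined, passes to the inverse limit, and satisfies (c).

For (a), glue the data of $\rho$ to those of $\kappa$. The glued paths are admissible for all large gluing lengths. Interpolate linearly to a monotone path from $\sigma_1$ to $\sigma_3$ that is constant on $[-1,\infty)$. All intermediate paths are admissible. So $\kappa\rho$ is chain homotopic to the count of solutions of (4) for a *monotone* path.

For that path the maximum principle confines all solutions, constrained or not. We may therefore deform (4) through the equations $t\,\Phi(u(0,\cdot))=v(\tilde\tau(0))$, with $t\in[0,1]$. At $t=0$ the condition says that $\tau(0)$ is a zero of a generic section of $P\times_KU$. This count is $\operatorname{eu}(U)\kappa$.

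The proof of (b) is the same, using a monotone path from $\sigma_0$ to $\sigma_2$ that is constant on $(-\infty,2]$. ∎

## 5. Injectivity and wall-crossing

**Lemma 5.1.** *If $(a,\xi)$ is regular for all $a\in[a_1,a_2]$, then $\kappa:HF_K(a_1,\xi)\to HF_K(a_2,\xi)$ is an isomorphism for $K=\hat T$ and $K=T$.*

*Proof.* Apply Proposition 4.1 with $\sigma=(a,\xi)$, $\nu=(-1,0)$ and $U=0$. Here $Z=\emptyset$ and $\operatorname{eu}(U)=1$. By (a) and (b), continuation between slopes near $\sigma$ on this line is invertible. Now use compactness of $[a_1,a_2]$. ∎

Non-equivariantly this is well known; compare [UZ]. We write $HF_K(0^+,\xi)$ for the common value at small $a>0$. Let

$$F_\xi\subset SH_{\hat T}$$

be the image of $HF_{\hat T}(0^+,\xi)$.

Our other test maps arise as follows. Take a smooth $G$-map $f:Y\to V$, and extend it equivariantly to $M$, independently of $r$ on the end. Let $\Phi(x)$ consist of finitely many Fourier coefficients of the weight components $f_\chi\circ x$. The coefficient of $e^{-2\pi ijt}$ in $f_\chi\circ x$ has $\hat T$-weight $\chi+j\hbar$.

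**Proposition 5.2.** *The map $QH_{\hat T}(M)=HF_{\hat T}(0^+,0)\to SH_{\hat T}$ is injective.*

*Proof.* Let $a>0$, $\sigma=(a,0)$ and $\nu=(-1,0)$. Take for $f$ an equivariant embedding of $Y$ in a unitary representation. The set $Z$ is compact and consists of nonconstant loops. So, for some $j_0$, the Fourier coefficients with $0<|j|\le j_0$ have no common zero on $Z$.

By Proposition 4.1(b), the kernel of continuation between regular slopes $(a',0)\le(a'',0)$ near $\sigma$ is killed by a product of factors $\chi+j\hbar$ with $j\ne0$. By compactness and Lemma 2.1(a), the same holds for $HF_{\hat T}(0^+,0)\to HF_{\hat T}(a,0)$, for every regular $a>0$.

Each such factor acts injectively on $H_T^*(M;\Bbbk)[\hbar]$, since its leading coefficient in $\hbar$ is a unit. Being homogeneous, it also acts injectively on the product over all degrees. Now apply (F4). ∎

The **affine weights** of $V$ are the forms $\ell=\chi+j\hbar$, with $j\in\mathbb Z$ and $\chi$ a weight of $V$, counted with multiplicity. Define the finite product

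$$E(\xi,\xi')=\prod_{\ell(\xi)\ge0>\ell(\xi')}\ell\ \in S .$$

It satisfies

$$wE(\xi,\xi')=E(w\xi,w\xi'),\qquad E(\xi,\xi'')=E(\xi,\xi')E(\xi',\xi'')\quad\text{for }\xi'\in[\xi,\xi''].\tag{5}$$

A **$V$-family** in an $\mathcal H$-module is a collection of $S$-submodules $(F_\xi)_{\xi\in\mathfrak t}$ such that:

1. $wF_\xi=F_{w\xi}$ for all $w\in\hat W$;
2. $\partial_\beta F_\xi\subset F_\xi$ whenever $\beta(\xi)=0$;
3. $E(\xi,\xi')F_\xi\subset F_{\xi'}$ for all $\xi,\xi'$.

**Proposition 5.3.** *If $V$ dominates $Y$, the submodules $F_\xi\subset SH_{\hat T}$ form a $V$-family.*

*Proof.* Property 1 follows from (F2). Property 2 follows from (2) and from (F3) for $K_\xi$.

For property 3, fix $\xi$ and $\eta$. We first show that for all small $\delta>0$,

$$E(\xi,\xi+\delta\eta)\,F_\xi\subset F_{\xi+\delta\eta}\subset F_\xi.\tag{6}$$

Take $c$ from Lemma 2.1(b), and put $\sigma=(0,\xi)$ and $\nu=(c,\eta)$. Then $Z$ consists of the loops $\exp(t\xi)y$ with $\exp(\xi)y=y$ and $m_\eta(y)\le-c$. For the dominating map $f$,

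$$f(\exp(t\xi)y)=\sum_{\chi(\xi)\in\mathbb Z}e^{2\pi i\chi(\xi)t}f_\chi(y).$$

Let $\Phi$ consist of the Fourier coefficients whose weights $\ell=\chi+j\hbar$ satisfy $\ell(\xi)=0$ and $\chi(\eta)<0$. By domination, $\Phi$ has no zero on $Z$. Since $Z$ is compact, this remains true after a small equivariant smoothing of $f$. For small $\delta$ we have $\operatorname{eu}(U)=E(\xi,\xi+\delta\eta)$.

Apply Proposition 4.1(a) with

$$\sigma_1=(c\delta,\xi),\qquad\sigma_2=(2c\delta,\xi+\delta\eta),\qquad\sigma_3=(c'\delta,\xi),\qquad c'=2c+\max|m_\eta|.$$

By Lemmas 2.1(b) and 5.1, the images of these three Floer groups in $SH_{\hat T}$ are $F_\xi$, $F_{\xi+\delta\eta}$ and $F_\xi$. Part (a) gives the first inclusion in (6), and $\sigma_2\le\sigma_3$ gives the second.

For small $\delta$ we also have $E(\xi+\delta\eta,\xi)=1$. So on any segment, property 3 holds in both directions between each point and all points sufficiently near it. By compactness, the segment can be divided into finitely many such steps. Formula (5) completes the proof. ∎

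## 6. Generators of the Coulomb branch

This section is purely algebraic.

### 6.1 Recollections

Put $z=e^{2\pi it}$ and $\mathcal O=\mathbb C[[z^{-1}]]$, and let $\mathrm{Gr}=G_{\mathbb C}((z^{-1}))/G_{\mathbb C}(\mathcal O)$. For $\lambda\in\Lambda$, let $w_\lambda\in\hat W$ be the shortest element sending $0$ to $\lambda$, and let $|\lambda|$ be its length.

We use the Kostant–Kumar description of equivariant homology ([KK]; see also [GMP0]). Localization, $[z^\lambda]\mapsto z^\lambda\mathbf e$, identifies $H_*^{\hat T}(\mathrm{Gr})$ with $\mathcal H\mathbf e$. It identifies the Schubert basis with $\{\pm\partial_{w_\lambda}\mathbf e\}$, and the convolution algebra $\mathcal A_\hbar(G,0)$ with $\mathbf e\mathcal H\mathbf e$.

In the expansion of $\partial_{w_\lambda}\mathbf e$, the coefficient of $z^\lambda\mathbf e$ is the inverse of a product of affine roots. All other terms $z^\nu\mathbf e$ have $|\nu|<|\lambda|$.

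The BFN space is $\mathcal R=\{(g,v):g\in\mathrm{Gr},\ v\in gV_{\mathcal O}\cap V_{\mathcal O}\}$. It is closed in two vector bundles over $\mathrm{Gr}$, with fibres $gV_{\mathcal O}$ and $V_{\mathcal O}$ respectively. Over finitely many Schubert cells, one divides by $z^{-n}V_{\mathcal O}$ with $n\gg0$ to make them finite-dimensional. Push-forward followed by the Thom isomorphism gives two maps on Borel–Moore homology,

$$\iota,\iota':H_*^{\hat T}(\mathcal R)\to\mathcal H\mathbf e .$$

Let $\mathcal B$ be the image of $\iota$. The map $\iota$ is the embedding $\mathbf z^*$ of [BFN, §5]. Taking $W$-invariants gives

$$\mathcal A_\hbar(G,V)=\mathcal B\cap\mathbf e\mathcal H\mathbf e.$$

Call a collection $(b_\lambda)_{\lambda\in\Lambda}$ in $\mathcal H\mathbf e$ **triangular** if

$$b_\lambda\in\pm E(\lambda,0)\,\partial_{w_\lambda}\mathbf e+\sum_{|\nu|<|\lambda|}S\,\partial_{w_\nu}\mathbf e .$$

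Over each Schubert cell, $\mathcal R$ is a vector bundle. The closures of these bundles give an $S$-basis $(x_\lambda)$ of $H_*^{\hat T}(\mathcal R)$. The weights of $z^\lambda V_{\mathcal O}$ are the $\ell$ with $\ell(\lambda)\ge0$. So $z^\lambda V_{\mathcal O}/(z^\lambda V_{\mathcal O}\cap V_{\mathcal O})$ has Euler class $E(\lambda,0)$, and $(\iota x_\lambda)$ is triangular.

Write $x=\sum a_\nu[\mathcal R|_{z^\nu}]$ by localization, with $a_\nu\in\operatorname{Frac}S$. Then

$$\iota x=\sum_\nu a_\nu E(\nu,0)z^\nu\mathbf e,\qquad \iota'x=\sum_\nu a_\nu E(0,\nu)z^\nu\mathbf e.\tag{7}$$

### 6.2 Path operators

Fix $\lambda\in\Lambda$. Join a point of $C$ near $0$ to a point of $w_\lambda C$ near $\lambda$ by a generic segment. The walls it crosses give a reduced expression $w_\lambda=s_{i_1}\cdots s_{i_n}\pi$.

Let the endpoints tend to $0$ and $\lambda$. Along a subsequence, the expression is constant and the crossing points converge. We obtain points

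$$0=\xi_0,\ \xi_1,\ \dots,\ \xi_n,\ \xi_{n+1}=\lambda,$$

in order on the segment $[0,\lambda]$, possibly with repetitions.

Put $u_j=s_{i_1}\cdots s_{i_j}$, $\zeta_0=0$, and $\zeta_j=u_{j-1}^{-1}\xi_j$ for $1\le j\le n+1$. For $1\le j\le n$ we have $\beta_{i_j}(\zeta_j)=0$, and hence $u_j\zeta_j=\xi_j$. Also $\zeta_{n+1}=\pi(0)$. Define

$$D_\lambda=E(\zeta_1,\zeta_0)\,\partial_{i_1}\,E(\zeta_2,\zeta_1)\,\partial_{i_2}\cdots\partial_{i_n}\,E(\zeta_{n+1},\zeta_n)\,\pi\ \in\mathcal H.$$

**Lemma 6.1.** *Every $V$-family satisfies $D_\lambda\mathbf eF_0\subset F_0$. The collection $(D_\lambda\mathbf e)$ is triangular.*

*Proof.* The element $\mathbf e$ preserves $F_0$. Read from right to left, the factors of $D_\lambda$ then map

$$F_0\to F_{\zeta_{n+1}}\to F_{\zeta_n}\to F_{\zeta_n}\to\cdots\to F_{\zeta_0}=F_0.$$

For the second claim, move all polynomials to the left by the Leibniz rule. Terms that lose a $\partial_i$ have smaller length. By (5), the coefficient of $\partial_{w_\lambda}$ is

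$$\prod_{j=0}^nu_jE(\zeta_{j+1},\zeta_j)=\prod_{j=0}^nE(\xi_{j+1},\xi_j)=E(\lambda,0).\qquad∎$$

### 6.3 The path operators span

Put $\gamma_\xi=E(0,\xi)/E(\xi,0)\in\operatorname{Frac}S$. Comparing the exponent of each affine weight gives

$$\gamma_{w0}\,w(\gamma_\xi)=\gamma_{w\xi},\qquad E(\xi,\xi')\gamma_\xi=E(\xi',\xi)\gamma_{\xi'}.\tag{8}$$

For nonzero complex constants $c=(c_\nu)_{\nu\in\Lambda}$, define the left $S$-module

$$\mathcal B_c=\Big\{\sum_\nu a_\nu z^\nu\mathbf e\in\mathcal H\mathbf e:\ \sum_\nu c_\nu a_\nu\gamma_\nu\,z^\nu(p)\in S\ \text{ for all }p\in S^W\Big\}.$$

**Lemma 6.2.** *If $V$ is conical, every triangular collection contained in $\mathcal B_c$ spans $\mathcal B_c$.*

*Proof.* Fix an affine weight $\ell$. We claim that the ring maps $S^W\to S/(\ell)$, $p\mapsto z^\nu(p)$, are pairwise distinct.

Suppose the maps for $\nu$ and $\nu'$ agree. Then each point of the hyperplane $\ker\ell\subset(\operatorname{Lie}\hat T)_{\mathbb C}$ is fixed by $z^\nu wz^{-\nu'}$ for some $w\in W$. Since $W$ is finite, one $w$ works on the whole hyperplane. This element also fixes the central vector $(\zeta,0)$, which is not in $\ker\ell$. So it is the identity, and $\nu=\nu'$.

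By Dedekind's lemma, these ring maps are linearly independent over the fraction field of $S/(\ell)$. Now let $b=\sum a_\nu z^\nu\mathbf e\in\mathcal B_c$. No $a_\nu\gamma_\nu$ has a pole along $\ell$, since the coefficients of the highest-order pole would give a linear relation.

Write $b=\sum p_\nu\partial_{w_\nu}\mathbf e$, and choose $\lambda$ of maximal length with $p_\lambda\ne0$. Then $p_\lambda$ is $a_\lambda$ times a polynomial. So $p_\lambda E(0,\lambda)/E(\lambda,0)$ has no pole along any affine weight.

The polynomials $E(0,\lambda)$ and $E(\lambda,0)$ are coprime. Indeed, proportional affine weights are positively proportional, because all are positive on $(\zeta,0)$. But the factors of the first polynomial have $\ell(0)\ge0$, and those of the second have $\ell(0)<0$.

Hence $E(\lambda,0)$ divides $p_\lambda$. Subtract the corresponding multiple of $b_\lambda$. Conclude by induction on the maximal length and on the number of terms of that length. ∎

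**Proposition 6.3.** *For every $V$, the elements $D_\lambda\mathbf e$ span $\mathcal B$ over $S$.*

*Proof.* First let $V$ be conical. By (8), the rule $w\star p=\gamma_{w0}\,w(p)$ makes $\operatorname{Frac}S$ a module over $\operatorname{Frac}(S)\rtimes\hat W$.

The submodules $S\gamma_\xi$ form a $V$-family in it. Properties 1 and 3 are (8). For property 2, if $\beta(\xi)=0$ then $s_\beta\star\gamma_\xi=\gamma_\xi$, so $\partial_\beta\star(p\gamma_\xi)=\partial_\beta(p)\gamma_\xi$. By Lemma 6.1, $D_\lambda\mathbf e\in\mathcal B_1$, where the subscript means that all $c_\nu=1$.

By (7), $(\iota x)\star p=(\iota'x)(p)$ for $p\in S^W$. This lies in $S$, because $\mathcal H$ preserves $S$ in its ordinary action. So $\iota x_\lambda\in\mathcal B_1$ as well. By Lemma 6.2, both triangular collections span $\mathcal B_1$. This proves the conical case.

For general $V$, apply this to $G\times U(1)$, with $U(1)$ acting by scalars and equivariant parameter $m$. Restrict to the summand supported on $\mathrm{Gr}\times\{0\}\subset\mathrm{Gr}\times\mathbb Z$. It is spanned over $S[m]$ by each of the two collections indexed by $\lambda\in\Lambda$. Setting $m=0$ forgets the $U(1)$-equivariance, and sends these collections to $(\iota x_\lambda)$ and $(D_\lambda\mathbf e)$. So the latter have the same span. ∎

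## 7. Proofs of Theorems B and C

**Proof of Theorem B.** Injectivity follows from Proposition 5.2 by taking $W$-invariants. By Proposition 5.3, Lemma 6.1 and Proposition 6.3,

$$\mathcal B\,F_0\subset F_0.\tag{9}$$

Hence $\mathcal A_\hbar(G,V)=\mathcal B\cap\mathbf e\mathcal H\mathbf e$ preserves $\mathbf eF_0=QH_{G\times S^1}(M)$.

By (F4), the quotient of this module by $\hbar$ is $QH_G(M)$. So $\mathcal A(G,V)$ acts on $QH_G(M)$. By Theorem A, the map $a\mapsto a\cdot1$ makes the square commute.

It remains to show that this map is multiplicative. The proofs of Proposition 5.3 and Lemma 6.1 lift each $D_\lambda\mathbf e$ to an endomorphism of $HF_{\hat T}(0^+,0)$ built from:

* continuation maps, and inverses of the isomorphisms in Lemma 5.1;
* the maps $\rho$ of Proposition 4.1;
* the maps of (F2);
* the operators $\partial_\beta\otimes1$ given by (F3).

By Proposition 5.2, this lift is the action of $D_\lambda\mathbf e$. Each ingredient has a $T$-equivariant version, compatible with restriction. Since $QH_{\hat T}\to QH_T$ is onto, these versions compute the action modulo $\hbar$.

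Each of them commutes with cap product by $H_G^*(M;\Bbbk)$, by (F5) and Proposition 4.1(c). So the action of $\mathcal A(G,V)$ on $QH_G(M)$ commutes with quantum multiplication. As in §3, $a\mapsto a\cdot1$ is an algebra homomorphism. ∎

**Proof of Theorem C.** Take $\Bbbk=\mathbb C$, $r=|x|^2/4$ and $J_0=i$. The representation $V$ dominates its own sphere, so Theorem B gives one inclusion.

For small $a>0$, use the $\hat T$-invariant linear data $(ar+\mu_\xi,\,i)$ on all of $V$. The origin is the only $1$-periodic orbit, and the family Floer complex is the Morse complex of the base. So $HF_{\hat T}(0^+,\xi)$ is free of rank one over $S$. By the Conley–Zehnder formula for rotations, its generator has degree $-2\sum_\chi\lfloor\chi(\xi)\rfloor$.

Let $g_\xi\in SH_{\hat T}$ be the image of this generator, with $g_0$ the unit class. Then $F_\xi=Sg_\xi$.

Fix $\nu\in\Lambda$. Let $\xi$ be a multiple of $\zeta$ so large that $E(\nu,\xi)=E(0,\xi)=1$. By Proposition 5.3, $g_0\in Sg_\xi$. By Proposition 5.2, $g_0$ is not torsion, so neither is $g_\xi$.

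Proposition 5.3 also gives $p,p'\in S$ with $g_\nu=pg_\xi$ and $E(\xi,\nu)g_\xi=p'g_\nu$. Thus $pp'=E(\xi,\nu)$. The degree formula shows that $p$ and $E(\xi,\nu)$ have the same degree. So $p$ is a nonzero constant times $E(\xi,\nu)$.

The same holds with $0$ in place of $\nu$. Since $z^\nu g_0$ generates $F_\nu$, formula (8) gives

$$z^\nu g_0=c_\nu\gamma_\nu\,g_0\quad\text{in }\operatorname{Frac}(S)\otimes_SSH_{\hat T},\qquad c_\nu\in\mathbb C^\times .$$

For these constants, $\mathcal B_c$ is exactly the set of $b\in\mathcal H\mathbf e$ with $b\cdot S^Wg_0\subset Sg_0$. By (9), it contains the triangular collection $(\iota x_\lambda)$. So $\mathcal B_c=\mathcal B$ by Lemma 6.2.

If $a\in\mathbf e\mathcal H\mathbf e$ preserves $QH_{G\times S^1}(V)=S^Wg_0$, it follows that $a\in\mathcal B\cap\mathbf e\mathcal H\mathbf e=\mathcal A_\hbar(G,V)$. ∎
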